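\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defnonnum}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title{Finitely generated simple amenable groups, their double covers, and Borel complexity}
\author{Claude}
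\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely generated simple amenable group such that isomorphism of its double covers is a universal countable Borel equivalence relation. For finitely generated simple amenable groups themselves, we show that isomorphism is at least as complex as for finitely generated residually finite groups, and that it is not essentially free. In particular it is neither hyperfinite nor treeable. The simple groups are obtained by adding finitely many homeomorphisms to the simple locally finite group of an odometer.
\end{abstract}

\section{Introduction}

Cantor dynamics supplies two large families of simple amenable groups. The first consists of locally finite groups. Robert \cite{Rob} used it to prove that countable simple locally finite groups are as hard to classify as arbitrary countable structures. The second consists of finitely generated groups, and this article is concerned with the corresponding classification problem.

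\begin{defnonnum}
An equivalence relation $\mathcal E$ on a standard Borel space is \emph{Borel reducible} to another one $\mathcal E'$ if $\mathcal E$ is the preimage of $\mathcal E'$ under some Borel map. A Borel equivalence relation is \emph{countable} if its classes are countable. Such a relation is \emph{universal} if every countable Borel equivalence relation reduces to it. It is \emph{essentially free} if it reduces to the orbit relation of a free Borel action of a countable group.
\end{defnonnum}

Hyperfinite relations are treeable, and treeable relations are essentially free; see \cite{JKL} for these notions. Thomas and Velickovic \cite{TV} proved that isomorphism of finitely generated groups is universal. Their proof uses free products, which give no information about amenable groups or simple groups. Williams \cite{Wil} obtained a weak form of universality for solvable groups.

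The first infinite finitely generated simple amenable groups were the commutator subgroups of topological full groups of minimal subshifts \cite{Mat,JM}. Thomas \cite{Tho} used them to show that isomorphism of finitely generated simple amenable groups is not smooth, that is, lies above the hyperfinite relation $E_0$. This leaves the question of whether it is universal. For those examples, isomorphism amounts to flip conjugacy of subshifts \cite{GPS,BM}, and the only lower bound recorded for conjugacy of minimal subshifts is again $E_0$ (see \cite[Section 1.1.2]{Buz} and \cite[Section 1.2]{Dai}). To our knowledge, nothing beyond $E_0$ was known for simple amenable groups, even if a finite center is allowed.

Our first result gives universality as soon as a center of order two is allowed.

\begin{defnonnum}
A group is \emph{quasisimple} if it is perfect and its quotient by its center is simple. A \emph{double cover} of a simple group $G$ is a perfect central extension of $G$ by $\Z/2\Z$.
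\end{defnonnum}

\begin{thmA}
There is a finitely generated simple amenable group $G$ such that every countable Borel equivalence relation is Borel reducible to isomorphism of double covers of $G$. In particular, isomorphism of finitely generated quasisimple amenable groups is universal.
\end{thmA}

We do not know whether the center can be removed, so universality for simple amenable groups is not settled here. For that class we prove the following.

\begin{thmB}
The following are Borel reducible to isomorphism of finitely generated simple amenable groups:
\begin{enumerate}[(i)]
\item isomorphism of finitely generated residually finite groups;
\item the orbit relation of any profinite action of any countable group.
\end{enumerate}
Moreover, isomorphism of finitely generated simple amenable groups is not essentially free. Hence it is neither treeable nor hyperfinite.
\end{thmB}

Here an action is \emph{profinite} if it is the inverse limit of a sequence of actions on finite sets. No amenability is assumed in (i) or (ii).

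Both theorems rest on one construction, given in Section \ref{sec:construction}. We start from the simple locally finite group that \cite{Rob} attaches to an odometer. We add homeomorphisms that permute finitely many cylinders at each step along a ray converging to a point $o$. Such directed generators go back to Grigorchuk's groups, and closely related simple groups were built by Nekrashevych \cite{Nek} and by Kionke and Schesler \cite{KS}. Amenability comes from a criterion of Juschenko, Nekrashevych and de la Salle \cite{JNS}. The version given here is designed so that symmetries of the data become automorphisms of the group, and so that isomorphisms can be read on the germs at $o$.

Theorem A is proved in Section \ref{sec:covers}. We transfer central extensions from the group of germs to the whole simple group. The extensions we use are in the style of P.~Hall's center-by-metabelian groups \cite{Hall}. They are indexed by subsets of $\Z^2$, on which the action of $\SL_2(\Z)$ is universal by a theorem of Gao \cite{Gao}; we prove the variant we need.

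Theorem B is proved in Section \ref{sec:simple}. There the main task is to encode an action of an arbitrary group while keeping the germs amenable. We do this with unipotent operators placed at sparse positions, in the spirit of the Neumann--Neumann embedding \cite{NN}.

\section{Preliminaries}

We write $D(K)$ for the commutator subgroup of $K$, $[g,h]=ghg^{-1}h^{-1}$, $\F_2$ for the field with two elements, and $F_n$ for the free group on $e_1,\dots,e_n$. Wreath products are restricted. We use the classical fact that a transitive finite permutation group generated by $3$-cycles is the alternating group.

\subsection{The space of finitely generated groups}

Let $F_\infty=\bigcup_n F_n$. A \emph{marked group} is a normal subgroup $N$ of $F_\infty$ containing all but finitely many $e_i$, which we identify with $F_\infty/N$ together with its generators. Marked groups form a standard Borel space. Being simple, quasisimple, amenable or residually finite is a Borel condition.

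Let $\Aut_f=\bigcup_n\Aut(F_n)$, where $\Aut(F_n)$ fixes $e_i$ for $i>n$. Then $F_\infty/N\cong F_\infty/N'$ if and only if $N'=\alpha(N)$ for some $\alpha\in\Aut_f$ \cite{Cha}. So isomorphism is a countable Borel equivalence relation.

\subsection{Groups of homeomorphisms and their germs}

Let $G$ be a group of homeomorphisms of a Cantor space $X$. Its \emph{group of germs} at $z$ is the stabilizer of $z$ modulo the elements that are the identity near $z$. If $\mathcal H$ is a groupoid of germs of homeomorphisms of $X$, its \emph{topological full group} consists of the homeomorphisms all of whose germs lie in $\mathcal H$.

\begin{thm}[\cite{JNS}]\label{thm:JNS}
Suppose that $G$ is generated by a finite set $S$ and that the topological full group of $\mathcal H$ is amenable. Call $z$ singular if the germ at $z$ of some element of $S$ is not in $\mathcal H$. Suppose that there are finitely many singular points, and that each has an amenable group of germs and a recurrent orbital Schreier graph. Then $G$ is amenable.
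\end{thm}

Say that $G$ is \emph{locally dense} if, for every open $U$ and $z\in U$, the orbit of $z$ under the elements of $G$ supported in $U$ is dense in a neighbourhood of $z$.

\begin{thm}[Rubin \cite{Rub}]\label{thm:Rubin}
Every isomorphism between two locally dense groups of homeomorphisms of $X$ is conjugation by a homeomorphism of $X$.
\end{thm}

\section{From a locally finite group to finitely generated simple groups}\label{sec:construction}

\subsection{The construction}

Let $J=\{1,\dots,5\}$. The data of the construction are:
\begin{itemize}
\item finite sets $Y_n$ ($n\ge3$) of pairwise distinct sizes, disjoint from $J$, each with a base point denoted by $0$;
\item a group $K\le\prod_{n\ge3}\Sym(Y_n)$, generated by a finite set $S$ and transitive on each $Y_n$.
\end{itemize}
For a subgroup of a product of finite groups, a bar denotes its image modulo the direct sum. Thus $\overline K\le\prod\Sym(Y_n)/\bigoplus\Sym(Y_n)$.

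Put $Y_1=Y_2=\{0\}$ and
\[X_n=Y_n\sqcup J,\qquad L_n=X_1\times\dots\times X_n,\qquad X=\prod_{n\ge1}X_n.\]
We write $[w]$ for the cylinder of a word $w$. The groups $\Sym(L_n)$ act on $X$ by changing prefixes, and we call their elements \emph{finitary}. The group
\[A=\bigcup_n\Alt(L_n)\]
is simple, locally finite and locally dense. In the notation of \cite{Rob}, it is $D(\Gamma^\varphi_o)$, where $\varphi$ is an odometer on $X$ and $o=000\cdots$. The $A$-orbit of $o$ is the set $O$ of eventually zero sequences.

For $n\ge3$ let
\[Z_n=\{0^{n-2}jy: j\in J,\ y\in X_n\}\subset L_n,\]
which we identify with $J\times X_n$. The cylinders of all these words are pairwise disjoint, lie in $[0]$, and converge to $o$ as $n\to\infty$. So each $\sigma=(\sigma_n)\in\prod_n\Sym(Z_n)$ defines a homeomorphism of $X$, which replaces a prefix $w\in Z_n$ by $\sigma_n(w)$ and fixes all other points. It fixes $o$, and near any other point it agrees with a finitary homeomorphism.

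Let $K$ act on $X_n$, fixing $J$. Then $K^J\rtimes\Alt(J)$ acts on each $Z_n$ by
\[(k_i)_{i\in J}\cdot(j,y)=(j,k_jy),\qquad \alpha\cdot(j,y)=(\alpha j,y).\]
Write $k^{(j)}$ for the element of $K^J$ equal to $k$ at $j$ and to $1$ elsewhere, and set
\[W=\{(k_j)_j\,\alpha : k_1\cdots k_5\in D(K),\ \alpha\in\Alt(J)\}.\]

\begin{lema}\label{lem:W}
The group $W$ is generated by $\Alt(J)$ and the elements $s^{(1)}(s^{(2)})^{-1}$, $s\in S$. It is the normal closure of $\Alt(J)$ in $K^J\rtimes\Alt(J)$, and hence is perfect.
\end{lema}

\begin{proof}
The group $W_1$ generated by these elements contains $s^{(i)}(s^{(j)})^{-1}$ for all $i\ne j$. So for $k,k'\in K$ it contains elements of the forms $(k,*,1,1,1)$ and $(k',1,*,1,1)$, whose commutator is $[k,k']^{(1)}$. Thus $D(K)^J\le W_1$. Modulo $D(K)^J$, the elements $s^{(i)}(s^{(j)})^{-1}$ generate all tuples with trivial product, so $W_1=W$. Finally, $W$ is normal, and $s^{(1)}(s^{(2)})^{-1}=[s^{(1)},\alpha]$ whenever $\alpha(1)=2$.
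\end{proof}

Let the finite group $\Phi=\Alt(J\times(J\cup\{0\}))$ act on each $Z_n$, fixing the remaining points.

\begin{deff}
We set $\Sigma=\langle W,\Phi\rangle\le\prod_n\Sym(Z_n)$ and $G(K)=\langle A,\Sigma\rangle$.
\end{deff}

The group $\Sigma$ is perfect. We always generate it by $\Phi$, $\Alt(J)$, the elements $s^{(1)}(s^{(2)})^{-1}$ and their inverses.

\begin{rmk}\label{rmk:germonly}
For fixed $(Y_n)$, the group $G(K)$ depends only on $\overline K$. Indeed, $\overline K$ determines $\overline\Sigma$ by Lemma \ref{lem:W}. All components of elements of $\Sigma$ are even because $\Sigma$ is perfect, and $\bigoplus_n\Alt(Z_n)\le A$.
\end{rmk}

\begin{prop}\label{prop:simple}
The group $G(K)$ is generated by $\Alt(L_2)$ and $\Sigma$, and it is simple.
\end{prop}

\begin{proof}
We first check that the image $\Sigma_n$ of $\Sigma$ in $\Sym(Z_n)$ is $\Alt(Z_n)$. The normal closure of $\Phi$ in $\Sigma_n$ is generated by $3$-cycles. Let $\Omega$ be its orbit containing $J\times(J\cup\{0\})$. The group $W$ permutes the orbits of this normal subgroup and preserves $J\times J$, so it preserves $\Omega$. Since $W$ is transitive on $J\times Y_n$, we get $\Omega=Z_n$, as required.

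Let $H=\langle\Alt(L_2),\Sigma\rangle$, and assume that $\Alt(L_{n-1})\le H$ for some $n\ge3$. Let $U\subset L_{n-1}$ be the set of words beginning with $0$, and let $U_0=\{0^{n-2}j:j\in J\}$. Since $|U|=|L_{n-1}|/6$, some $g\in\Alt(L_{n-1})$ fixes $U_0$ pointwise and maps $U\setminus U_0$ outside $U$. For $m\neq n$, the cylinders of $Z_m$ are covered by those of $U\setminus U_0$. Therefore
\[[\sigma,g\sigma'g^{-1}]=[\sigma_n,\sigma'_n]\qquad\text{for all }\sigma,\sigma'\in\Sigma.\]
It follows that $H$ contains $\Alt(Z_n)$. The conjugates of $\Alt(Z_n)$ under $\Alt(L_{n-1})$ generate a group that is transitive on $L_n$, so $\Alt(L_n)\le H$. By induction, $H=G(K)$.

Now let $N$ be a normal subgroup containing some $g\neq1$. Choose a cylinder $C$ disjoint from $gC$. For $a,b\in A$ supported in $C$ we have $[a,b]=[[a,g],b]\in N$. So $N\cap A\neq1$, and therefore $A\le N$. Some $a\in A$ moves $[0]$ off itself, and then $\Sigma$ commutes with $a\Sigma a^{-1}$. The image of $\Sigma$ in $G(K)/N$ is thus abelian. It is also perfect, so $N=G(K)$.
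\end{proof}

\subsection{Germs and amenability}

A finitary homeomorphism that fixes a point is the identity near that point. The set $O$ is $G(K)$-invariant, and outside $O$ all germs of elements of $G(K)$ are germs of finitary homeomorphisms. So the groups of germs are trivial outside $O$.

For $g\in G(K)$ and $z\in O$, choose $a,a'\in A$ with $a(o)=z$ and $a'(o)=gz$. Let
\[\kappa(g,z)=\text{the germ of }a'^{-1}ga\text{ at }o.\]
This does not depend on the choices, and $\kappa(gg',z)=\kappa(g,g'z)\kappa(g',z)$. It is trivial if $g\in A$, and also if $g\in\Sigma$ and $z\ne o$. For $\sigma\in\Sigma$, the germ $\kappa(\sigma,o)$ is the class of $\sigma$ in $\overline\Sigma$. Consequently:
\begin{itemize}
\item $\kappa$ takes its values in $\overline\Sigma$, which is the group of germs at $o$;
\item for each $g$, we have $\kappa(g,z)=1$ for all but finitely many $z$.
\end{itemize}

Let $\Sigma^{b}$ be the normal subgroup of those $\sigma\in\Sigma$ for which the number of points moved by $\sigma_n$ is bounded in $n$. It contains $\Phi$, so $\Sigma=\Sigma^bW$. It is locally finite, because each of its finitely generated subgroups embeds in a power of a finite symmetric group.

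\begin{prop}\label{prop:amenable}
If $\overline K$ is amenable, then $G(K)$ is amenable.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:JNS} to the groupoid of germs of finitary homeomorphisms, whose topological full group is the locally finite group $\bigcup_n\Sym(L_n)$. The only singular point is $o$. The group $\overline W$ embeds in $\overline K^J\rtimes\Alt(J)$, so it is amenable. Since $\Sigma=\Sigma^bW$, the group $\overline\Sigma$ is amenable as well.

For $n\ge2$ let $O_n=\{w000\cdots:w\in L_n\}$. This finite set is preserved by $\Alt(L_2)$. A generator of $\Sigma$ can move a point out of $O_n$ only if that point is one of the five points $0^{n-1}j000\cdots$, and the image then lies in $O_{n+1}$. So the edge boundaries of the sets $O_n$ are pairwise disjoint and of bounded size. By the Nash-Williams criterion \cite[Section 2.5]{LP}, the Schreier graph on $O$ is recurrent.
\end{proof}

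\subsection{What an isomorphism remembers}

Let $K'=\langle S'\rangle$ be a second group as above, for the same sets $Y_n$, and let $\Sigma'$ be the corresponding subgroup of $G(K')$.

\begin{prop}\label{prop:spatial}
Up to an inner automorphism, every isomorphism $G(K)\to G(K')$ is conjugation by a homeomorphism $h$ fixing $o$. Such an $h$ induces an isomorphism $\overline\Sigma\to\overline{\Sigma'}$. For large $n$ there are bijections $\psi_n$ of $Z_n$ with the following property: if this isomorphism sends the class of $\sigma$ to that of $\sigma'$, then $\sigma'_n=\psi_n\sigma_n\psi_n^{-1}$ for all large $n$.
\end{prop}

\begin{proof}
Theorem \ref{thm:Rubin} gives a homeomorphism $h$. It preserves $O$, which is the set of points with a nontrivial group of germs. After composing with an element of $A$, we have $h(o)=o$. So $h$ induces an isomorphism between the groups of germs at $o$.

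The sets $Z_n^*=\{w000\cdots:w\in Z_n\}$ are $\Sigma$-orbits converging to $o$. For each generator $\sigma$ of $\Sigma$ there is $\sigma'\in\Sigma'$ with $h\sigma=\sigma'h$ near $o$. Likewise, each generator $\sigma'$ of $\Sigma'$ satisfies such an identity for some $\sigma\in\Sigma$. Hence $h(Z_n^*)$ is a $\Sigma'$-orbit for large $n$.

A nontrivial $\Sigma'$-orbit consists of the words of some $Z_m$ followed by one fixed tail. Comparing sizes gives $m=n$. So $h$ induces a bijection $\psi_n$ of $Z_n$, and the last assertion follows by restricting $h\sigma=\sigma'h$ to $Z_n^*$.
\end{proof}

Let $d$ and $d'$ be the Schreier graph metrics on $Y_n$ given by $S$ and $S'$.

\begin{cor}\label{cor:QI}
If $G(K)\cong G(K')$, then there is an integer $C$ such that, for all large $n$, there are $C$-Lipschitz maps $f_n\colon(Y_n,d)\to(Y_n,d')$ and $f'_n\colon(Y_n,d')\to(Y_n,d)$ whose two compositions move every point by at most $C$.
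\end{cor}

\begin{proof}
By Proposition \ref{prop:spatial}, the maps $\psi_n^{\pm1}$ are uniformly Lipschitz for the Schreier metrics of $\Sigma$ and $\Sigma'$ on $Z_n$. Define $\iota\colon Y_n\to Z_n$ by $\iota(y)=(1,y)$. Define $\pi\colon Z_n\to Y_n$ by $\pi(j,y)=y$ if $y\in Y_n$, and $\pi(j,y)=0$ otherwise. For either group, both maps are $1$-Lipschitz, $\pi\iota$ is the identity, and $\iota\pi$ moves points by at most $1$. Take $f_n=\pi\psi_n\iota$ and $f_n'=\pi\psi_n^{-1}\iota$.
\end{proof}

\section{Borel complexity of isomorphism of double covers}\label{sec:covers}

Let $R=\F_2[\Z^2]$, with basis $(\delta_v)_{v\in\Z^2}$ and augmentation ideal $I$. Let
\[B=R\rtimes\Z^2=(\Z/2\Z)\wr\Z^2.\]
For $n\ge 3$ let $Y_n$ be the finite quotient $(\Z/2\Z)\wr(\Z/n\Z)^2$, with the identity as base point. The group $B$ acts on $Y_n$ by left multiplication, and each nontrivial element of $B$ moves every point of $Y_n$ for large $n$.

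Throughout this section, $G=G(B)$. It is finitely generated, simple and amenable by Propositions \ref{prop:simple} and \ref{prop:amenable}.

A nontrivial element of $W$ moves at least $|Y_n|$ points of $Z_n$ for large $n$. Hence $\Sigma=\Sigma^b\rtimes W$. The projection onto $W$ factors through a homomorphism $p\colon\overline\Sigma\to W$. Since $D(B)=I$, we have $W=M\rtimes(T\rtimes\Alt(J))$, where
\[M=\Big\{(m_j)\in R^J:\sum_jm_j\in I\Big\},\qquad T=\Big\{(v_j)\in(\Z^2)^J:\sum_jv_j=0\Big\}.\]
Let $I_j\le M$ be the copy of $I$ in coordinate $j$.

\subsection{The covers}

Let $\Lambda$ be the space of finitely supported functions $O\times J\times\Z^2\to\F_2$. Let $H$ be the group of permutations of $O\times J\times\Z^2$ that map each plane $\{z\}\times\{j\}\times\Z^2$ onto such a plane by a translation. The group $\W=\Lambda\rtimes H$ contains $(\bigoplus_OW)\rtimes\Sym(O)$ in the natural way. If $\pi_g$ is the permutation of $O$ induced by $g\in G$, the cocycle identity shows that
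\[\Theta(g)=\pi_g\cdot\big(p(\kappa(g,z))\big)_{z\in O}\]
defines a homomorphism $\Theta\colon G\to\W$.

For $E\subset\Z^2$ define a translation-invariant bilinear form on $R$ by
\[\beta_E(m,m')=\sum_{v'-v\in E}m(v)m'(v')\in\F_2.\]
Summing over all planes gives an $H$-invariant bilinear form on $\Lambda$, also denoted by $\beta_E$. The law
\[(\varepsilon,m)(\varepsilon',m')=(\varepsilon+\varepsilon'+\beta_E(m,m'),\,m+m')\]
makes $\F_2\times\Lambda$ a group, on which $H$ acts by automorphisms through the second coordinate. The semidirect product $\W_E$ is a central extension of $\W$ by $\F_2$. If we put $E^\pm=E\mathbin{\triangle}(-E)$, the commutator of $(0,m)$ and $(0,m')$ is the central element $\beta_{E^\pm}(m,m')$.

\begin{deff}
Let $G_E=\{(g,w)\in G\times\W_E: w\text{ projects to }\Theta(g)\}$.
\end{deff}

This is a central extension of $G$ by $\F_2$, so it is finitely generated and amenable, with center $\F_2$. We mark it by the central involution and the lifts, with $\varepsilon=0$, of a fixed generating tuple of $G$. Whether a given word is trivial depends on only finitely many coordinates of $E$, so $E\mapsto G_E$ is Borel.

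\begin{lema}\label{lem:equivariant}
For every $\gamma\in\GL_2(\Z)$, we have $G_E\cong G_{\gamma E}$.
\end{lema}

\begin{proof}
The matrix $\gamma$ induces automorphisms of $B$ and of the groups $Y_n$. Let it fix the letters of $J$, and let $h$ be the resulting letterwise homeomorphism of $X$. Then $h$ fixes $o$, normalizes $A$, and commutes with $\Phi$ and $\Alt(J)$. It acts on $B^J$ by $\gamma$ in each coordinate. So $h$ normalizes $G$, and $\kappa(hgh^{-1},hz)=h\kappa(g,z)h^{-1}$.

Hence $\Theta(hgh^{-1})=\widehat\gamma(\Theta(g))$, where $\widehat\gamma$ is the automorphism of $\W$ induced by $(z,j,v)\mapsto(hz,j,\gamma v)$. This permutation carries $\beta_E$ to $\beta_{\gamma E}$. So $\widehat\gamma$ lifts to an isomorphism $\W_E\to\W_{\gamma E}$, and the lemma follows.
\end{proof}

\subsection{Recovering the parameter}

If $g,g'\in G$ commute, let $\omega_E(g,g')\in\F_2$ be the commutator of their lifts to $G_E$. We will recover $E$ from this pairing.

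Let $h$ be a homeomorphism that fixes $o$ and normalizes $G$. By Proposition \ref{prop:spatial}, the induced automorphism of $\overline\Sigma$ preserves the image of $\Sigma^b$. It therefore descends through $p$ to an automorphism $\theta_h$ of $W$.

\begin{lema}\label{lem:autW}
Let $\theta\in\Aut(W)$. Then $\theta(I_1)=I_j$ for some $j$. Identifying both with $I$, there are $\gamma\in\GL_2(\Z)$ and $v\in\Z^2$ such that $\theta(m)=\gamma(\delta_vm)$ for all $m\in I_1$.
\end{lema}

\begin{proof}
A normal torsion subgroup of $T\rtimes\Alt(J)$ meets $T$ trivially, so it centralizes $T$, so it is trivial. Thus $M$ is the largest normal torsion subgroup of $W$. Also $T$ is the largest solvable normal subgroup of $W/M$. So $\theta$ preserves $M$ and induces an automorphism of $T$, compatibly with the action of $T$ on $M$.

The stabilizer in $T$ of $(m_j)\in M$ is $\{(v_j):v_j=0\text{ whenever }m_j\ne0\}$. It has rank $6$ exactly when $(m_j)$ is a nonzero element of some $I_j$, and it is then $T_j=\{v_j=0\}$. The five groups $T_j$ are distinct. Hence $\theta(T_1)=T_j$ and $\theta(I_1)=I_j$ for some $j$. Let $\gamma\in\GL_2(\Z)$ be the induced map from $T/T_1=\Z^2$ to $T/T_j=\Z^2$. Then $\lambda=\gamma^{-1}\circ\theta$ is an $R$-linear automorphism of $I$.

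Since $m\lambda(m')=m'\lambda(m)$ for $m,m'\in I$, the map $\lambda$ is multiplication by an element of the fraction field of $R$. Now $R$ is a unique factorization domain, and $I$ contains the coprime elements $\delta_{(1,0)}+1$ and $\delta_{(0,1)}+1$. So that element lies in $R$, and the same holds for its inverse. The units of $R$ are the $\delta_v$.
\end{proof}

\begin{lema}\label{lem:pairing}
For $h$ as above and $m,m'\in I_1\le G$, we have
\[\omega_E(hmh^{-1},hm'h^{-1})=\beta_{E^\pm}(\theta_h(m),\theta_h(m')).\]
\end{lema}

\begin{proof}
The group $Q=h\langle m,m'\rangle h^{-1}$ is finite and abelian, and it fixes $o$. An element of $Q$ that fixes a point $z\ne o$ is the identity near $z$, because this holds for elements of $\Sigma$. So $\kappa(g,z)=1$ whenever $g\in Q$ fixes $z\in O\setminus\{o\}$.

Choose a point $z_0$ in each $Q$-orbit of $O\setminus\{o\}$. Put $\phi(gz_0)=p(\kappa(g,z_0))$ for $g\in Q$, and $\phi(o)=1$. This is well defined by the previous paragraph, and finitely supported because $Q$ is finite. We have $p(\kappa(g,z))=\phi(gz)\phi(z)^{-1}$ for $g\in Q$ and $z\neq o$. Therefore $\phi^{-1}\Theta(g)\phi$ is the product of $\pi_g$ and the element $p(\kappa(g,o))$ placed at $o$.

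Conjugation in $\W$ does not change commutators of lifts. The permutations $\pi_g$, $g\in Q$, viewed in $H\le\W_E$, commute with each other and with every $(0,m'')$ such that $m''$ is supported over $o$. So the commutator we want is that of $(0,\theta_h(m))$ and $(0,\theta_h(m'))$.
\end{proof}

\begin{lema}\label{lem:vanish}
Let $\Delta\subset3\Z^2\setminus\{0\}$. If $\beta_\Delta$ vanishes on $I\times I$, then $\Delta$ is empty.
\end{lema}

\begin{proof}
Let $\chi\colon\Z^2\to\F_2$ be the indicator function of $\Delta$. Then
\[0=\beta_\Delta(\delta_0+\delta_{-u},\,\delta_0+\delta_v)=\chi(u)+\chi(v)+\chi(u+v).\]
So $\chi$ is a homomorphism, and it vanishes at $(1,0)$ and $(0,1)$.
\end{proof}

\begin{prop}\label{prop:recover}
Let $E,E'\subset3\Z^2$.
\begin{enumerate}[(i)]
\item If $E^\pm\ne\emptyset$, then $G_E$ is a double cover of $G$.
\item If $G_E\cong G_{E'}$, then $E'^{\pm}=\gamma E^\pm$ for some $\gamma\in\GL_2(\Z)$.
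\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:pairing} with $h=\mathrm{id}$ and Lemma \ref{lem:vanish}, the central involution is a commutator. Since $G$ is perfect, so is $G_E$.

(ii) An isomorphism preserves centers. So it induces an automorphism of $G$ carrying $\omega_E$ to $\omega_{E'}$. Inner automorphisms preserve $\omega_{E'}$, so by Proposition \ref{prop:spatial} we may assume that this automorphism is conjugation by some $h$ fixing $o$. Let $\gamma$ be given by Lemma \ref{lem:autW} for $\theta_h$. For $m,m'\in I$, Lemma \ref{lem:pairing} gives
\[\beta_{E^\pm}(m,m')=\beta_{E'^\pm}(\theta_h(m),\theta_h(m'))=\beta_{\gamma^{-1}E'^\pm}(m,m').\]
Now apply Lemma \ref{lem:vanish} to $E^\pm\mathbin{\triangle}\gamma^{-1}E'^\pm$.
\end{proof}

\subsection{Isomorphism of double covers is a universal relation}

\begin{proof}[Proof of Theorem A]
Let $\GL_2(\Z)$ act on the slopes $a/b\in\mathbb R\cup\{\infty\}$ of vectors $(a,b)$. The vectors $u_\infty=(1,0)$, $u_0=(0,1)$ and $u_1=(1,1)$ have slopes $\infty$, $0$ and $1$. Take two hyperbolic elements of $\SL_2(\Z)$ with four distinct fixed points in the interval $(0,1)$. By ping-pong, suitable powers of them freely generate a group $\Gamma$ in which every $g\ne1$ maps $\{\infty,0,1\}$ into $(0,1)$.

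The translation action of $\Gamma\cong F_2$ on its subsets has a universal orbit relation \cite{DJK}. For $\xi\subset\Gamma$ put
\[E_\xi=3\Gamma u_\infty\ \cup\ 9\Gamma u_0\ \cup\ 27\Gamma u_1\ \cup\ 81\xi u_\infty\ \subset\ 3\Z^2.\]
The four parts are distinguished by the greatest common divisor of the coordinates. Since $\infty$, $0$ and $1$ have trivial stabilizers in $\Gamma$, the set $E_\xi$ is disjoint from $-E_\xi$. So $E_\xi^\pm=E_\xi\cup(-E_\xi)$, and $G_{E_\xi}$ is a double cover of $G$. We show that $\xi\mapsto G_{E_\xi}$ is a reduction.

If $\eta=g\xi$ with $g\in\Gamma$, then $E_\eta=gE_\xi$ and Lemma \ref{lem:equivariant} applies.

Conversely, suppose that $G_{E_\xi}\cong G_{E_\eta}$. Proposition \ref{prop:recover} gives $\gamma\in\GL_2(\Z)$ with $E_\eta^\pm=\gamma E_\xi^\pm$. As $\gamma$ preserves greatest common divisors, it preserves each of the sets of slopes $\Gamma\cdot\infty$, $\Gamma\cdot0$ and $\Gamma\cdot1$, and it maps $\xi\cdot\infty$ onto $\eta\cdot\infty$. Choose $g\in\Gamma$ with $\gamma\cdot\infty=g\cdot\infty$. Then $g^{-1}\gamma$ fixes $\infty$, so it preserves the set of integer slopes. The only integer in $\Gamma\cdot0$ is $0$, and the only one in $\Gamma\cdot1$ is $1$. So $g^{-1}\gamma$ fixes three slopes, and hence all of them. It follows that $g\xi\cdot\infty=\eta\cdot\infty$, that is, $\eta=g\xi$.
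\end{proof}

\section{Borel complexity of isomorphism of finitely generated simple amenable groups}\label{sec:simple}

We will deduce Theorem B from the following statement.

\begin{thm}\label{thm:coding}
Let a countable group $\Gamma$ act on nonempty finite sets $P_n$, $n\ge3$. There is a Borel map $x\mapsto G_x$ from $\prod_nP_n$ to the finitely generated simple amenable groups such that:
\begin{enumerate}[(i)]
\item if some $\gamma\in\Gamma$ satisfies $x'_n=\gamma x_n$ for all large $n$, then $G_x\cong G_{x'}$;
\item if $G_x\cong G_{x'}$, then some $\gamma\in\Gamma$ satisfies $x'_n=\gamma x_n$ for infinitely many $n$.
\end{enumerate}
\end{thm}

\subsection{Encoding an action with amenable germs}

List the elements of $\Gamma$ as $\gamma_1,\gamma_2,\dots$, allowing repetitions. Fix $n\ge3$. Choose a list $\tau_1,\dots,\tau_{r}$ of permutations of $P_n$, with $r\ge n$, that contains every permutation of $P_n$ and in which $\tau_i$ is the action of $\gamma_i$ for $i\le n$.

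Let $V_n$ be the $\F_2$-vector space with basis $\delta_{y,k}$, where $y\in P_n$ and $k\in\Z/2^{r+1}\Z$. We call $k$ the \emph{position}. Define three affine permutations of $V_n$:
\begin{itemize}
\item $t$ is linear, with $t\delta_{y,k}=\delta_{y,k+1}$;
\item $a$ is linear, with $a\delta_{y,2^i}=\delta_{y,2^i}+\delta_{\tau_iy,\,2^i+1}$ for $1\le i\le r$, and it fixes the other basis vectors;
\item $u_x$ is the translation by $\delta_{x_n,0}$.
\end{itemize}
The point of this choice is that
\begin{equation}\label{eq:comm}
t^{-2^i-1}\,[a,\,t^{2^i}u_xt^{-2^i}]\,t^{2^i+1}\quad\text{is the translation by }\delta_{\tau_ix_n,0}.
\end{equation}
In particular $\langle t,a,u_x\rangle$ contains all translations, so it is transitive on $V_n$.

To make the points of $V_n$ recognizable, we attach loops of very different lengths to them. Choose an injection $\ell\colon V_n\to\{n,n^2,n^3,\dots\}$ and put
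\[Y_n=\{(q,i):q\in V_n,\ i\in\Z/\ell(q)\Z\}.\]
We make these choices so that the sizes $|Y_n|$ increase strictly. Identify $q\in V_n$ with $(q,0)$, and take the zero vector as base point. Extend $t$, $a$ and $u_x$ by the identity outside $V_n$, and let $s(q,i)=(q,i+1)$.

Doing this for all $n$ gives four elements of $\prod_n\Sym(Y_n)$. They generate a group $K_x=\langle s,t,a,u_x\rangle$ that is transitive on each $Y_n$. We set $G_x=G(K_x)$, marked by $\Alt(L_2)$ and the generators of $\Sigma$.

A word is trivial in $G_x$ if and only if it fixes every point of the countable dense set $O$. Each of these conditions depends on finitely many coordinates of $x$, so $x\mapsto G_x$ is Borel.

\begin{lema}\label{lem:Kamenable}
The group $\overline{K_x}$ is amenable.
\end{lema}

\begin{proof}
Let $K^0=\langle t,a,u_x\rangle$. Fix $\rho$, and consider $a_j=t^jat^{-j}$ and $u_j=t^ju_xt^{-j}$ for $|j|\le\rho$. The operator $a_j-1$ raises by one the position of a basis vector at a position $2^i+j$, and it kills the other basis vectors.

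There is $N$, depending only on $\rho$, such that for large $n$ the set $\{2^i+j:1\le i\le r,\ |j|\le\rho\}$ contains no $N$ consecutive positions. Then every product of $N$ operators $a_j-1$ vanishes on $V_n$. So the $a_j$ and $u_j$ generate a group of affine maps of $V_n$ that is nilpotent of class at most $N+1$. Hence $\overline{K^0}$ is (locally nilpotent)-by-cyclic, and it is amenable.

For distinct integers $i,j$, the sets $s^iV_n$ and $s^jV_n$ are disjoint when $n$ is large. So the conjugates of $\overline{K^0}$ by distinct powers of $s$ commute, and $\overline{K_x}$ is a quotient of $\overline{K^0}\wr\Z$.
\end{proof}

\subsection{Recovering the orbit}

Let $d_x$ be the Schreier metric on $Y_n$ given by $s,t,a,u_x$. The graph consists of a connected graph on $V_n$ with a loop of length $\ell(q)$ attached at each $q$. The \emph{depth} of a point is its distance to $V_n$. It does not depend on $x$.

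\begin{lema}\label{lem:loops}
If $G_x\cong G_{x'}$, then $d_x(0,\delta_{x'_n,0})$ is bounded in $n$.
\end{lema}

\begin{proof}
Take $C$, $f=f_n$ and $f'=f'_n$ from Corollary \ref{cor:QI}. The graphs have degree at most $8$, so the fibers of $f$ and $f'$ have size at most some constant $C_1$. All constants below are independent of $n$, and $n$ is assumed large.

\emph{The maps $f$ and $f'$ send $V_n$ to bounded depth.} Fix $\rho$ with $\rho^2>C_1(4C\rho+1)$. The ball of radius $2\rho$ about a point $q\in V_n$ contains at least $\rho$ points on each of at least $\rho$ loops. Its image lies in the ball of radius $2C\rho$ about $f(q)$. If $f(q)$ had depth greater than $2C\rho$, that ball would have only $4C\rho+1$ points, contradicting the choice of $\rho$. The same argument applies to $f'$.

Since the maps are Lipschitz and their compositions are close to the identity, it follows that for some $C_2$ and all $y\in Y_n$,
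\begin{equation}\label{eq:depth}
C_2^{-1}\dep(y)-C_2\le\dep(f(y))\le C_2\dep(y)+C_2,
\end{equation}
and likewise for $f'$.

\emph{Each loop is sent to itself.} By \eqref{eq:depth}, there is an integer $C_3$ such that points of depth at least $C_3$ have images of depth greater than $C$. Call the set of such points on a loop its deep part. It is an arc, and consecutive points have images at distance at most $C$. So $f$ maps the deep part of the loop at $q$ into a single loop, say the one at $q'$. Counting points gives $\ell(q)-2C_3\le C_1\ell(q')$. The lengths are powers of $n$, so $\ell(q)\le\ell(q')$.

In the same way, $f'$ maps the deep part of the loop at $q'$ into the loop at some $q''$, with $\ell(q')\le\ell(q'')$. Let $y$ be a deepest point of the loop at $q$. Then $f(y)$ lies in the deep part of the loop at $q'$, by \eqref{eq:depth}, and $f'f(y)$ is within $C$ of $y$. So $q''=q$. Hence $\ell(q')=\ell(q)$, and $q'=q$.

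The point $(q,C_3)$ is therefore mapped into the loop at $q$, at bounded depth. So $f(q)$ is at bounded $d_{x'}$-distance from $q$, and symmetrically $f'(q)$ is at bounded $d_x$-distance from $q$. The points $0$ and $\delta_{x'_n,0}$ are adjacent for $d_{x'}$. Applying $f'$ to them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
The groups $G_x$ are finitely generated, simple and amenable by Propositions \ref{prop:simple} and \ref{prop:amenable} and Lemma \ref{lem:Kamenable}.

(i) Suppose that $x'_n=\gamma_ix_n$ for large $n$. By \eqref{eq:comm}, the class of $u_{x'}$ lies in $\overline{K_x}$. By symmetry $\overline{K_x}=\overline{K_{x'}}$, so $G_x=G_{x'}$ by Remark \ref{rmk:germonly}.

(ii) By Lemma \ref{lem:loops}, there is $N$ such that for every $n$ the vector $\delta_{x'_n,0}$ is obtained from $0$ by at most $N$ applications of $t^{\pm1}$, $a$ and $u_x$. (A shortest path between points of $V_n$ does not enter the loops.) Along the way, only positions between $-N$ and $N$ occur. For large $n$, the only permutations used by $a$ at those positions are the $\gamma_i$ with $2^i\le N$.

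So every basis vector that occurs has the form $\delta_{\gamma x_n,k}$, where $\gamma$ is a product of at most $N$ such $\gamma_i$. There are finitely many of these products, and one of them satisfies $x'_n=\gamma x_n$ for infinitely many $n$.
\end{proof}

\subsection{Proof of Theorem B}

\emph{Profinite actions.} Let $\Gamma$ act on $P=\varprojlim P_n\subset\prod_nP_n$. For $x,x'\in P$, if $x'_n=\gamma x_n$ for infinitely many $n$, then $x'=\gamma x$. So the map of Theorem \ref{thm:coding} restricts to a reduction on $P$.

\medbreak
\emph{Residually finite groups.} Let $P_n$ be the set of subsets of $\Hom(F_n,\Sym(n))$. We extend these homomorphisms to $F_\infty$ by killing $e_i$ for $i>n$. For a marked group $N$, let $x_n(N)\in P_n$ be the set of those that kill $N$. This depends on $N$ in a Borel way.

Let $\Gamma$ be the free group on the set $\Aut_f$. A generator $\alpha$ acts on $P_n$ through $f\mapsto f\circ\alpha^{-1}$ if $\alpha\in\Aut(F_n)$, and trivially otherwise. If $\gamma\in\Gamma$ evaluates to $\alpha\in\Aut_f$, then $\gamma x_n(N)=x_n(\alpha(N))$ for all large $n$. By Theorem \ref{thm:coding}(i), isomorphic marked groups $N,N'$ give isomorphic groups $G_{x(N)}$, $G_{x(N')}$.

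Conversely, suppose that $G_{x(N)}\cong G_{x(N')}$. Then there is $\alpha\in\Aut_f$ with $x_n(N')=x_n(\alpha(N))$ for infinitely many $n$. A homomorphism from $F_\infty$ to a finite group that kills almost all $e_i$ can be viewed as an element of $\Hom(F_n,\Sym(n))$ for every large $n$. So it kills $N'$ if and only if it kills $\alpha(N)$. If both groups are residually finite, this gives $N'=\alpha(N)$.

\medbreak
\emph{Failure of essential freeness.} We follow the strategy of \cite{ThoPopa}, using Ioana's cocycle superrigidity theorem \cite[Theorem B]{Ioa}. It states that, for a free ergodic measure-preserving profinite action of a group with property (T), every measurable cocycle with values in a countable group is cohomologous to one that factors through a finite level.

Suppose that isomorphism of finitely generated simple amenable groups reduces to a free Borel action of a countable group $\Delta$. Let $\Gamma$ be an infinite residually finite group with property (T). Choose a decreasing sequence of finite-index normal subgroups $\Gamma_n$ with trivial intersection, and give $P=\varprojlim\Gamma/\Gamma_n$ its Haar measure. By the first part of the proof, there is a Borel reduction $f$ from $\Gamma\curvearrowright P$ to the action of $\Delta$. Freeness gives a cocycle $w$ with $f(\gamma x)=w(\gamma,x)f(x)$.

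By Ioana's theorem, after modifying $f$ within $\Delta$-orbits, there are $n$ and a homomorphism $\varrho\colon\Gamma_n\to\Delta$ such that $f(\gamma x)=\varrho(\gamma)f(x)$ for $\gamma\in\Gamma_n$ and almost every $x$ in the closure of $\Gamma_n$. Being countable-to-one, $f$ is injective on a subset of positive measure of this closure. The translates of that subset under $\ker\varrho$ are disjoint up to null sets, so $\ker\varrho$ is finite. Hence $\Gamma_m$ embeds in $\Delta$ for large $m$.

The group $\Delta$ has countably many finitely generated subgroups. Each of them is a finite-index subgroup of only countably many groups up to isomorphism. So there would be only countably many residually finite marked groups with property (T).

But there are uncountably many. For an infinite set $\Pi$ of primes, let $R_\Pi$ be the unital subring of $\prod_{q\in\Pi}M_q(\F_2)$ generated by the sequence $c$ of cyclic permutation matrices and the sequence $e$ of matrix units $e_{11}$. The group $\mathrm{EL}_3(R_\Pi)$ is generated by the elementary matrices with entries $1$, $c$, $e$, and it is residually finite. It has property (T), since $\mathrm{EL}_3$ of any finitely generated unital ring does \cite{EJ}. For a prime $q$, the elementary matrix with entry $ec^qe$ is a fixed word in the generators, and it is nontrivial exactly when $q\in\Pi$. So these marked groups are pairwise distinct, a contradiction. \qed

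\end{document}
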